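# Sharp clustering for Jack polynomials with arbitrary prescribed symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desrosiers and Gatica proved that admissible Jack polynomials with two blocks of prescribed symmetry cluster at $\alpha=-(k+1)/(r-1)$ when $k=1$, and for $k>1$ in a translation-invariant special case. We prove clustering for every $k$ and any number of blocks, and we find the optimal order of vanishing for clusters of every size. We also identify the space these polynomials span. This proves the divisibility and basis conjectures of Desrosiers, Lapointe and Mathieu. We disprove their exact-order and non-vanishing conjectures.

## 1. Introduction

Fix $k\ge1$ and $r\ge2$ with $\gcd(k+1,r-1)=1$, and put
$$n=k+1,\qquad \ell=r-1,\qquad c=-1/\alpha=\ell/n .$$
"Generic $c$" means that $c$ is instead an indeterminate. "Regular" means without a pole at $c=\ell/n$.

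### Previous results

- **Symmetric and nonsymmetric polynomials.** Feigin, Jimbo, Miwa and Mukhin [FJMM] showed that admissible symmetric Jack polynomials vanish when $k+1$ variables coincide. Berkesch Zamaere, Griffeth and Sam [BGS] proved that the order is at least $r$, and at least $r-1$ for nonsymmetric Jack polynomials. They left the superspace case open. Nonsymmetric basis theorems are due to Kasatani [K], for Macdonald polynomials, and to Griffeth [G].
- **Prescribed symmetry.** Desrosiers and Gatica [DG] proved regularity and triangular uniqueness for two blocks. They proved clustering for $k=1$, and for translation-invariant polynomials of type AS, and left the general case open. Estienne and Bernevig [EB] formulated admissibility for symmetric blocks and noted vanishing of order $r-1$.
- **Conjectures.** Type AS is equivalent to the theory of Jack superpolynomials. For these, Desrosiers, Lapointe and Mathieu [DLM, abstract, §1.2, §1.4] made four conjectures: a divisibility property, a basis theorem for $r=2$, exactness of the order, and non-vanishing when only $k$ variables coincide.

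### Definitions

A *type* $\chi$ is a division of $\{1,\dots,N\}$ into intervals, called *blocks*, each marked S (symmetric) or A (antisymmetric). Let $W\subseteq S_N$ be the subgroup preserving each block. We also write $\chi$ for the corresponding sign character of $W$. Let $V^\chi$ be the space of polynomials with this symmetry, and let $\Delta$ be the product of the Vandermonde determinants of the A-blocks.

A *label* is a composition $\eta\in\mathbb Z_{\ge0}^N$ that is weakly increasing on each S-block and strictly decreasing on each A-block. It indexes a monic Jack polynomial with prescribed symmetry $P_\eta\in V^\chi$, recalled in §4. For any composition, define the *rank* and *weight* of position $i$ by
$$\rho_\eta(i)=1+\#\{j:\eta_j>\eta_i\}+\#\{j<i:\eta_j=\eta_i\},\qquad \bar\eta_i=\eta_i+c\,\rho_\eta(i).$$
Following [K], call $\eta$ *admissible* if
$$\rho_\eta(j)=\rho_\eta(i)+k\quad\Longrightarrow\quad \eta_i-\eta_j\ge\ell,\ \text{ with equality only if } i<j. \tag{1}$$

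With two blocks, a label is a superpartition $\Lambda$, and $\Lambda^\circledast_t=\Lambda^*_t+1$ exactly when the entry of rank $t$ lies in the first block. For type AS, (1) is the condition $\Lambda_t^\circledast-\Lambda^*_{t+k}\ge r$ of [DLM], called weak admissibility in [DG]. For AA, that condition implies (1). For SS and SA, the moderate admissibility $\Lambda_t^\circledast-\Lambda^\circledast_{t+k}\ge r$ of [DG] implies (1).

For an $n$-element set $T$, let $J_T\subset\mathbb C[x_1,\dots,x_N]$ be the ideal generated by the coefficients
$$[t^\ell]\ (1-tx_i)^{-1}\prod_{j\in T}(1-tx_j)^{c},\qquad i\in T .$$
Put $I_N=\bigcap_T J_T$, which is the whole ring if $N\le k$. For $r=2$ the generators are $x_i-\frac1n\sum_{j\in T}x_j$. In that case $I_N$ consists of the polynomials that vanish whenever $k+1$ variables coincide.

The Dunkl and Cherednik operators are
$$D_i=\partial_i-c\sum_{j\ne i}\frac{1}{x_i-x_j}(1-s_{ij}),\qquad Y_i=x_iD_i-c\sum_{j>i}s_{ij}+cN .$$

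### New results

**Theorem 1.** Let $\chi$ be any type.

(a) For every admissible label $\eta$, the polynomial $P_\eta$ is regular.

(b) Up to a scalar, it is the only $P\in V^\chi$ with $g(Y)P=g(\bar\eta)P$ for all $W$-invariant polynomials $g$. No triangularity assumption is needed.

(c) These $P_\eta$ form a basis of $I_N\cap V^\chi$.

(d) If $\nu$ is a non-admissible label and $P_\nu$ is regular, then $P_\nu\notin I_N$.

For $S\subseteq\{1,\dots,N\}$ let $\mathfrak p_S=(x_i-x_j: i,j\in S)$, and let $\operatorname{ord}_Sf$ be the largest $d$ with $f\in\mathfrak p_S^d$. Intersecting the blocks with $S$ gives a type $\chi_S$ in $|S|$ variables. Put $h(p)=\sum_{j=0}^{p-1}\lfloor j/k\rfloor$.

**Theorem 2 (sharp clustering).** Let $|S|=p\ge2$, and let $d(S)$ be the least degree of an admissible label of type $\chi_S$. Then
$$\min\{\operatorname{ord}_SP_\eta:\ \eta\text{ an admissible label of type }\chi\}=d(S).$$
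In the following cases $d(S)$ has a closed form.

(a) If $S$ meets each A-block at most once, then $d(S)=(r-1)h(p)+\sum_B h(|S\cap B|)$, where $B$ runs over all blocks.

(b) If $p=k+1$ and the largest intersection of $S$ with an A-block has size $a\ge1$, then $d(S)=\operatorname{ord}_S\Delta+\max(r-a,0)$.

(c) If $S$ lies in one A-block, then $d(S)=\binom p2+\max(r-1-k,0)\,h(p)$.

**Corollary.** Let $\eta$ be an admissible label.

1. *(The problem left open in [DG].)* Let $K$ be a $k$-element subset of an S-block $B$. After setting $x_i=z$ for $i\in K$, the polynomial $P_\eta$ is divisible by
$$\prod_{j\in B\setminus K}(x_j-z)^r\prod_{j\notin B}(x_j-z)^{r-1}.$$
2. *(The divisibility conjecture of [DLM].)* In type AS, set any $k$ variables equal to $z$ and let $x'$ be another variable. If $a$ of these $k+1$ variables lie in the A-block, then $(x'-z)^{\max(r-a,0)}$ divides the specialization of $P_\eta/\Delta$.
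3. *(The basis conjecture of [DLM].)* For $r=2$, the admissible Jack superpolynomials form a basis of the symmetric superpolynomials that vanish when $x_1=\dots=x_{k+1}$.

Parts 1 and 2 follow from Theorem 2(a),(b) with $p=k+1$, because $h(k+1)=1$ and $h(p)=0$ for $p\le k$. For part 3, the coefficient of $\theta_1\cdots\theta_m$ identifies symmetric superpolynomials of fermionic degree $m$ with polynomials of type AS. It sends Jack superpolynomials to the $P_\Lambda$, and the other coefficients are its permutations up to sign. So part 3 is Theorem 1(c).

The last theorem concerns individual polynomials. Below, $m$ is the size of the A-block, and exponents in a partition denote repeated parts.

**Theorem 3.**

(a) Let $N\ge k+1$ and let $P_\lambda$ be an admissible symmetric Jack polynomial. The multiplicity $e$ of $x_{k+1}-z$ in $P_\lambda(z,\dots,z,x_{k+1},\dots,x_N)$ satisfies $r\le e\le r+k-1$.

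(b) It is conjectured in [DLM] that the multiplicity in Corollary 2 is exactly $r-a$ when $r>m>0$ and $N\ge k+m+1$. This is false. For $(k,r,N)=(16,3,18)$, $\Lambda=(1;4^3,3^3,2^5,1^2,0^4)$ and $a=0$, the multiplicity is $4$.

(c) The non-vanishing conjecture of [DLM] is false, even under those inequalities. For $(k,r,N)=(6,4,10)$, the admissible Jack superpolynomial indexed by $(2,1,0;4^4,0^3)$ vanishes whenever $k$ commuting variables coincide.

In (a), the lower bound is from [BGS] and the upper bound is the new part. We do not determine the order of every individual $P_\eta$. We also do not extend the classification of translation-invariant polynomials in [DG], which is no longer needed for clustering.

## 2. Quoted results

Write $\eta^+$ for the decreasing rearrangement of $\eta$. Write $\nu\prec\eta$ if $\nu^+<\eta^+$ in dominance order, or if $\nu^+=\eta^+$ and $\nu<\eta$ in dominance order. Let $s_i=s_{i,i+1}$. For generic $c$, the nonsymmetric Jack polynomials $E_\eta$ have the following standard properties [KS, BF].

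**(J1)** We have $E_\eta=x^\eta+\sum_{\nu\prec\eta}a_{\eta\nu}x^\nu$ and $Y_iE_\eta=\bar\eta_iE_\eta$. The $Y_i$ commute, and $W$-invariant polynomials in them commute with $W$.

**(J2)** Put $\delta=\bar\eta_i-\bar\eta_{i+1}$. If $\eta_i=\eta_{i+1}$, then $s_iE_\eta=E_\eta$. Otherwise
$$(s_i+c/\delta)E_\eta=\begin{cases}E_{s_i\eta}&\text{if }\eta_i<\eta_{i+1},\\ (1-c^2/\delta^2)E_{s_i\eta}&\text{if }\eta_i>\eta_{i+1}.\end{cases}$$

**(J3)** With $\Phi\eta=(\eta_2,\dots,\eta_N,\eta_1+1)$, we have $E_{\Phi\eta}=x_NE_\eta(x_N,x_1,\dots,x_{N-1})$.

**(J4)** The restriction $E_\eta|_{x_N=0}$ is $E_{(\eta_1,\dots,\eta_{N-1})}$ if $\eta_N=0$, and is $0$ otherwise.

**(J5)** For $d\ge\max\eta_i$, we have $(x_1\cdots x_N)^dE_\eta(x_N^{-1},\dots,x_1^{-1})=E_{(d-\eta_N,\dots,d-\eta_1)}$.

We also use three results at $c=\ell/n$, for $N\ge n$. A *submodule* is an ideal stable under $S_N$ and all the $D_i$.

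**(C1)** [CE] The generators of $J_T$ are polynomials in the differences $x_i-x_j$, and $\sqrt{J_T}=\mathfrak p_T$. For $N=n$, the ideal $J_T$ is a submodule. Thus $I_N$ is the ideal called $I_{1,\ell,n}$ in [BGS].

**(C2)** [ES, Theorem 5.10; BGS, Theorem 2.6] The ideal $I_N$ is the smallest nonzero submodule.

**(C3)** [BGS, Theorem 3.3 with $s=1$] If $\eta$ is admissible, then $E_\eta$ is regular and lies in $I_N$.

## 3. Admissible compositions

In this section $\eta$ is admissible and $\rho=\rho_\eta$.

**Lemma 1.** Let $q\ge1$ and $\rho(j)-\rho(i)\ge qk$. Then $\eta_i-\eta_j\ge q\ell$. If $\eta_i-\eta_j=q\ell$, then $i<j$. If in addition $\rho(j)-\rho(i)>qk$, then there is $u$ with $i<u<j$ and $\eta_u=\eta_j$.

*Proof.* Let $u$ have rank $\rho(i)+qk$. Applying (1) $q$ times gives $\eta_i-\eta_u\ge q\ell$, with equality only if $i<u$. If $u\ne j$, then $\eta_u\ge\eta_j$, with equality only if $u<j$. ∎

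**Lemma 2.** Suppose $\eta_i>\eta_j$ and $\bar\eta_i-\bar\eta_j=\varepsilon c$ with $\varepsilon\in\{-1,0,1\}$. Then $i<j$, and one of the following holds:

- there is $u$ with $i<u<j$ and $\eta_u=\eta_j$;
- $\varepsilon=1$, $\eta_i-\eta_j=\ell$ and $\rho(j)-\rho(i)=k$.

*Proof.* The number $\eta_i-\eta_j=c(\rho(j)-\rho(i)+\varepsilon)$ is a positive integer. By coprimality, $\eta_i-\eta_j=q\ell$ and $\rho(j)-\rho(i)=qk+(q-\varepsilon)$ for some $q\ge1$. Now apply Lemma 1. ∎

Call $i$ a *wall* of $\eta$ if $\eta_i-\eta_{i+1}=\ell$ and $\rho(i+1)-\rho(i)=k$. At a wall, $\delta=c$. Exchanging two unequal adjacent entries preserves the rank of each entry, and changes the left-right order of that pair only. Together with Lemma 2, this gives:
$$\text{if }\eta_i\ne\eta_{i+1}\text{ and }i\text{ is not a wall, then }s_i\eta\text{ is admissible and }\delta\notin\{0,\pm c\}. \tag{2}$$

The next lemma is the key to uniqueness for all types.

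**Lemma 3.**

(a) If $\eta$ and $\nu$ are labels of type $\chi$ and $\bar\nu\in W\bar\eta$, then $\nu=\eta$.

(b) If $i$ is a wall of $\eta$ and a composition $\nu$ satisfies $\bar\nu=\overline{s_i\eta}$, then $\nu=s_i\eta$.

*Proof.* In both cases $\bar\nu_a=\bar\eta_{w(a)}$ for all $a$, with $w\in W$ in (a) and $w=s_i$ in (b). Define $\tau\in S_N$ by $\tau(\rho_\nu(a))=\rho(w(a))$. Since $c(\tau(s)-s)$ is an integer, $\tau(s)\equiv s\pmod n$.

It suffices to show $\tau=\mathrm{id}$. Then $\nu_a=\eta_{w(a)}$ for all $a$, which proves (b). It also proves (a), because a $W$-orbit contains at most one label.

Suppose $\tau(s)>\tau(s+1)$, and let $a,b$ have ranks $s,s+1$ in $\nu$. Then $\tau(s)-\tau(s+1)=qn-1\ge qk$ for some $q\ge1$. Subtracting the weight equations for $a$ and $b$ gives
$$\eta_{w(b)}-\eta_{w(a)}=q\ell-(\nu_a-\nu_b)\le q\ell .$$
Lemma 1 forces equality. Hence at every descent of $\tau$,
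$$\nu_a=\nu_b,\qquad a<b,\qquad w(b)<w(a),\qquad \eta_{w(b)}>\eta_{w(a)}. \tag{3}$$

In (a), blocks are intervals preserved by $w$, so $a,b,w(a),w(b)$ lie in one block. The first relation in (3) excludes an A-block. The last two exclude an S-block. So $\tau$ has no descent.

In (b), (3) forces $(a,b)=(i,i+1)$. So a non-identity $\tau$ has exactly one descent, with $\tau(s)=t+k$ and $\tau(s+1)=t$, where $t=\rho(i)$. Since $\tau$ increases on $[1,s]$ and on $[s+1,N]$, it fixes every value below $t$ and every value above $t+k$. It therefore permutes $\{t,\dots,t+k\}$. These numbers are distinct modulo $n$, so $\tau=\mathrm{id}$, a contradiction. ∎

## 4. Proof of Theorem 1

We begin with the nonsymmetric basis. This statement is known (compare [K, G]). We include a short proof because we need the relation at a wall.

**Proposition 4.** The admissible $E_\eta$ form a basis of $I_N$. If $i$ is a wall of $\eta$, then $s_iE_\eta=-E_\eta$.

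*Proof.* We use the projection argument of [K]. Suppose that no other composition has the same weight as $\mu$ at $c=\ell/n$. Choose a linear form $g$ with $g(\bar\nu)\ne g(\bar\mu)$ at $c=\ell/n$ for all other $\nu$ of the same degree. For generic $c$, (J1) gives
$$E_\mu=\prod_{\nu\prec\mu}\frac{g(Y)-g(\bar\nu)}{g(\bar\mu)-g(\bar\nu)}\;x^\mu ,$$
so $E_\mu$ is regular.

By Lemma 3(a) with singleton blocks, this applies to every admissible $\mu$. That settles $N\le k$, where all compositions are admissible. By Lemma 3(b) it also applies to $\mu=s_i\eta$ when $i$ is a wall. Specializing (J2) at $\delta=c$ then gives $s_iE_\eta=-E_\eta$.

Let $N\ge n$ and let $M$ be the span of the admissible $E_\eta$, which are linearly independent by triangularity. By (J2), (2) and the wall relation, $M$ is $S_N$-stable.

Put $b_i=N\eta_i-i$. Ranks list the $b_i$ in decreasing order, and (1) says that terms $k$ apart in this list differ by more than $N\ell$. The map $\Phi$ adds $1$ to every term of the list. So $\eta$ is admissible if and only if $\Phi\eta$ is. By (J3) and $S_N$-stability, $M$ is an ideal.

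Finally, $x_ND_NE_\eta=(\bar\eta_N-cN)E_\eta$. If $\eta_N=0$, the right side vanishes. If $\eta_N>0$, then $E_\eta/x_N\in M$ by (J3). So $M$ is stable under $D_N$, and hence under every $D_i$. Thus $M$ is a nonzero submodule. It lies in $I_N$ by (C3), and equals $I_N$ by (C2). ∎

**The polynomials for generic $c$.** Let $\mathbf e=\sum_{w\in W}\chi(w)w$. Let $\mu^\uparrow$ denote $\mu$ sorted increasingly within each block, so that $\mu^\uparrow\preceq\mu$. For a label $\eta$, let $m_\eta$ be the multiple of $\mathbf e x^\eta$ in which $x^\eta$ has coefficient $1$. As in [BF, DG], $P_\eta$ is the monic multiple of $\mathbf eE_{\eta^\uparrow}$. By (J1), the normalizing constant is independent of $c$, and
$$P_\eta=m_\eta+\sum_{\nu^\uparrow\prec\eta^\uparrow}b_{\eta\nu}m_\nu,\qquad g(Y)P_\eta=g(\bar\eta)P_\eta\quad\text{for $W$-invariant }g. \tag{4}$$
Here we use that rearranging a block only permutes the weights in that block.

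If $i,i+1$ lie in one block and $\mu_i<\mu_{i+1}$, then (J2) gives
$$\mathbf eE_{s_i\mu}=\Big(\chi(s_i)+\frac{c}{\bar\mu_i-\bar\mu_{i+1}}\Big)\mathbf eE_\mu. \tag{5}$$

**Proof of (a).** Pass from $\eta^\uparrow$ to $\eta$ by reversing each A-block through adjacent exchanges. By (5), for generic $c$,
$$\mathbf eE_\eta=C\prod_{\substack{i<j\\ \text{in one A-block}}}\Big(1+\frac c{\bar\eta_i-\bar\eta_j}\Big)\,P_\eta ,$$
where $C$ is a nonzero integer.

Now let $\eta$ be admissible and $c=\ell/n$. The entries of an A-block are distinct, so Lemma 2 shows that no difference $\bar\eta_i-\bar\eta_j$ in the product equals $0$ or $-c$. The product therefore has neither a zero nor a pole. Hence $P_\eta$ is regular and is a nonzero multiple of $\mathbf eE_\eta\in I_N$.

**Proof of (b).** The operator $\sum Y_i$ is the degree operator plus a constant, so any solution $P$ is homogeneous of degree $|\eta|$. By (4), the characteristic polynomial of $g(Y)$ on that graded piece of $V^\chi$ is $\prod_\nu(t-g(\bar\nu))$, taken over the labels of degree $|\eta|$. This identity is polynomial in $c$, so it holds at $c=\ell/n$.

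Invariants separate $W$-orbits. By Lemma 3(a), we can therefore choose a $W$-invariant $g$ with $g(\bar\nu)\neq g(\bar\eta)$ for all these $\nu\ne\eta$. Then $g(\bar\eta)$ is a simple eigenvalue.

**Proof of (c).** The admissible $P_\eta$ are independent by (4). By Proposition 4, the space $I_N\cap V^\chi=\mathbf eI_N$ is spanned by the $\mathbf eE_\mu$ with $\mu$ admissible. If $\mu$ is not a label, some adjacent pair $i,i+1$ in one block violates the required order. There are three cases.

- The block has type A and $\mu_i=\mu_{i+1}$. Then $s_iE_\mu=E_\mu$, so $\mathbf eE_\mu=0$.
- The block has type S and $i$ is a wall. Then $s_iE_\mu=-E_\mu$, so $\mathbf eE_\mu=0$.
- Otherwise (2) applies. Then $s_i\mu$ is admissible, and (5) shows that $\mathbf eE_\mu$ is a multiple of $\mathbf eE_{s_i\mu}$. The composition $s_i\mu$ has one fewer pair out of order.

By induction, each $\mathbf eE_\mu$ is zero or a multiple of an admissible $P_\eta$.

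**Proof of (d).** Suppose $P_\nu$ is regular and lies in $I_N$. By (c) and (4), it has the same eigenvalues as some admissible $P_\eta$. Then $\bar\nu\in W\bar\eta$, and Lemma 3(a) gives $\nu=\eta$. ∎

## 5. Proof of Theorem 2

Write $d=d(S)$. Let $L=I_p\cap V^{\chi_S}$, regarded as a space of polynomials in the variables indexed by $S$. By Theorem 1(c), $L$ is graded and its lowest degree is $d$.

**Lower bound.** By (C1), $L$ is stable under simultaneous translation of the variables. So for $g\in L$ and every $t$, the polynomial $g(x+(t,\dots,t))$ has no terms of degree below $d$. This means $g\in\mathfrak p_S^d$.

Now expand $f\in I_N\cap V^\chi$ in monomials in the variables outside $S$. For $T\subseteq S$, the generators of $J_T$ involve only variables in $S$, so each coefficient lies in $J_T$. Each coefficient also has type $\chi_S$. So all coefficients lie in $L$, and $\operatorname{ord}_Sf\ge d$.

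**Sharpness.** Take a nonzero $g\in L$ of degree $d$, so that $\operatorname{ord}_Sg=d$. Let $\Delta'$ be the product of the $x_i-x_j$ over pairs $i<j$ outside $S$ that lie in a common A-block. For a large integer $R$, put
$$F=g\,\Delta'\prod_{i<j,\ \{i,j\}\not\subseteq S}(x_i-x_j)^{2R}.$$
If $T\subseteq S$, then $F\in J_T$ because $g\in J_T$. If $T\not\subseteq S$, then $F\in J_T$ because $\sqrt{J_T}=\mathfrak p_T$. Thus $\mathbf eF\in I_N\cap V^\chi$.

Each $w\in W$ with $w(S)=S$ contributes $\chi(w)wF=F$ to $\mathbf eF$, and $\operatorname{ord}_SF=d$. For any other $w$, some pair $i,j\in S$ is not contained in $w(S)$, so $\operatorname{ord}_S wF\ge2R>d$. Hence $\operatorname{ord}_S\mathbf eF=d$. By Theorem 1(c), some admissible $P_\eta$ has order exactly $d$.

It remains to compute $d$. From now on, labels have $p$ entries.

**Formula (a).** A singleton A-block can be treated as an S-block, so assume that all blocks have type S. For an admissible label, put
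$$\kappa_i=\eta_i-\ell\lfloor(p-\rho(i))/k\rfloor .$$
Lemma 1 gives $\kappa_i\ge0$, and $|\eta|=\ell h(p)+\sum\kappa_i$.

Suppose $i,j$ lie in one block, $\rho(j)-\rho(i)=qk>0$ and $\kappa_i=\kappa_j$. Then $\eta_i-\eta_j=q\ell$, so $i<j$ by Lemma 1. This is impossible in a weakly increasing block. So each value of $\kappa$ occurs at most $k$ times in each block, and $\sum\kappa_i\ge\sum_Bh(|S\cap B|)$.

To attain this bound, give the $j$-th position of each block ($j=0,1,\dots$) the number $\kappa=\lfloor j/k\rfloor$. List all positions by increasing $\kappa$. Break ties by taking blocks from last to first, and positions within a block from left to right. Give the $t$-th position in the list ($t=0,\dots,p-1$) the entry $\kappa+\ell\lfloor t/k\rfloor$.

The result is a label of the required degree. Equal entries have equal $\kappa$, so reading the label by decreasing rank gives the same sequence of pairs (entry, block) as the list. Two terms $k$ apart differ by at least $\ell$. If they differ by exactly $\ell$, they have the same $\kappa$. They then lie in different blocks, with the larger entry in the earlier block. So (1) holds.

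**Formula (b).** For $a=1$ this follows from (a), so let $a\ge2$. Let $\eta^0$ be the entrywise smallest label, which is zero on S-blocks and a staircase ending in $0$ on each A-block. Its degree is $\operatorname{ord}_S\Delta$ and its largest entry is $a-1$.

An admissible label has an entry at least $\ell$, so its degree is at least $|\eta^0|+\max(\ell-a+1,0)$. For equality, raise the first entry of a largest A-block of $\eta^0$ to $\max(\ell,a-1)$. The entry of rank $k+1$ is still the zero in the last position, so (1) holds.

**Formula (c).** A label is strictly decreasing, and (1) reads $\eta_i-\eta_{i+k}\ge\ell$. The entrywise smallest solution is $\eta_{p-j}=j+\max(\ell-k,0)\lfloor j/k\rfloor$ for $0\le j<p$. ∎

## 6. Proof of Theorem 3

Here symmetric Jack polynomials are indexed by partitions, as usual. Stanley's evaluation formula [S], with $\theta=-c$ and $(u)_s=u(u+1)\cdots(u+s-1)$, reads
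$$P_\mu(1^k)=\prod_{1\le i<j\le k}\frac{(\theta(j-i+1))_{\mu_i-\mu_j}}{(\theta(j-i))_{\mu_i-\mu_j}} . \tag{6}$$
It is finite and nonzero at $c=\ell/n$, because $\theta s\notin\mathbb Z$ for $1\le s\le k$.

For generic $c$, let $U_\lambda=\operatorname{span}\{E_\eta:\eta^+=\lambda\}$. By (J2) it is $S_N$-stable, and by (5) its symmetric elements are the multiples of $P_\lambda$. We need two further facts.

**(U1)** Every $F\in U_\lambda$ has degree at most $\lambda_1$ in each $x_i$. Its coefficient of $x_i^{\lambda_N}$ lies in $U_{(\lambda_1,\dots,\lambda_{N-1})}$, and its coefficient of $x_i^{\lambda_1}$ lies in $U_{(\lambda_2,\dots,\lambda_N)}$.

The degree bound follows from (J1). For the second statement, remove the factor $(x_1\cdots x_N)^{\lambda_N}$ using (J3), and apply (J4). The third statement follows from the second by (J5).

**(U2)** In type AS, $P_\Lambda\in U_{\Lambda^*}$ and $x_1\cdots x_mP_\Lambda\in U_{\Lambda^\circledast}$.

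The first statement holds by definition. For the second, apply (J3) $m$ times and note that $x_1\cdots x_m$ commutes with $\mathbf e$.

The resulting identities between regular polynomials specialize to $c=\ell/n$.

### Proof of (a)

The lower bound is a case of Corollary 1. The coefficient of $x_N^{\lambda_N}$ in $P_\lambda$ is the admissible polynomial $P_{(\lambda_1,\dots,\lambda_{N-1})}$. So it suffices to prove the upper bound for $N=n$.

Put $\varphi(y)=P_\lambda(1^k,y)$. By (6) its coefficient of $y^{\lambda_n}$ is nonzero. By homogeneity, $\varphi=A(y-1)^e+\cdots$ with $A\ne0$, where dots denote higher powers of $y-1$.

Let $F_j=(x_nD_n)^jP_\lambda$ and $\varphi_j(y)=F_j(1^k,y)$. Each $F_j$ is symmetric in $x_1,\dots,x_k$, so $\sum_{i=1}^ns_{in}F_j$ is symmetric, where $s_{nn}=1$. Since $x_nD_n=Y_n-\ell$, this sum has the same eigenvalues as $P_\lambda$ under symmetric polynomials in the $Y_i$. By Theorem 1(b), it equals $\varepsilon_jP_\lambda$ for a scalar $\varepsilon_j$. The definition of $D_n$ now gives
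$$\varphi_1=y\varphi',\qquad \varphi_{j+1}=y\varphi_j'-\frac{y}{y-1}\,(\ell\varphi_j-c\,\varepsilon_j\varphi).$$
By induction, for $j\ge1$,
$$\varphi_j=A\,e\prod_{s=1}^{j-1}(e-s-\ell)\;(y-1)^{e-j}+\cdots .$$

Substitute $t=Y_n$ in the identity $\prod_i(t-Y_i)P_\lambda=\prod_i(t-\bar\lambda_i)P_\lambda$. This gives $\prod_{i=1}^n(Y_n-\bar\lambda_i)P_\lambda=0$. So $\varphi_n$ is a linear combination of $\varphi_0,\dots,\varphi_{n-1}$, and its coefficient of $(y-1)^{e-n}$ vanishes. Thus $e\prod_{s=1}^k(e-s-\ell)=0$, and $e\le\ell+k=r+k-1$. ∎

### Proof of (b)

**Lemma 5.** Let $r=3$, and let $\lambda$ have $n$ parts, with $\lambda_1=4$ and $\lambda_n=0$. Put $w_v=2\lambda'_v-(4-v)n$ for $1\le v\le4$, where $\lambda'$ is the conjugate partition. If $\prod_vw_v=\prod_v(w_v+n)$, then $P_\lambda(x,1^k)$ is a nonzero multiple of $(1-x)^4$.

*Proof.* By Corollary 1 and (U1), $P_\lambda(x,1^k)=(1-x)^3(A-Bx)$, where $A=P_{(\lambda_1,\dots,\lambda_k)}(1^k)$ and $B=P_{(\lambda_2,\dots,\lambda_n)}(1^k)$. Both are nonzero. In the quotient of the two products (6), the pairs of parts among $\lambda_2,\dots,\lambda_k$ cancel. The rest telescopes:
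$$\frac AB=\prod_{j=2}^k\frac{(\theta j)_{4-\lambda_j}}{(\theta(j-1))_{4-\lambda_j}}\cdot\frac{(\theta(n-j))_{\lambda_j}}{(\theta(n-j+1))_{\lambda_j}}
=\prod_{s=0}^3\frac{\theta(n-\lambda'_{s+1})+s}{\theta\lambda'_{4-s}+s}.$$
Since $\theta=-2/n$, this equals $\prod_{v}(w_v+n)/w_v$. ∎

For example, $\lambda=(4,2,0)$ has $w=(-5,-2,-1,2)$ and satisfies the condition. So the upper bound in (a) is attained for $(k,r)=(2,3)$. This example was found numerically in [DLM].

Now take $n=17$, $\Lambda=(1;4^3,3^3,2^5,1^2,0^4)$, $f=P_\Lambda$ and $y=x_1$. The label is admissible, because its entries of ranks $1,2$ equal $4$ and those of ranks $17,18$ equal $0$. We have
$$\Lambda^*=(4^3,3^3,2^5,1^3,0^4),\qquad\Lambda^\circledast=(4^3,3^3,2^6,1^2,0^4).$$
By (U1) and (U2), $\deg_yf\le3$, $[y^0]f=\beta P_\mu$ and $[y^3]f=\gamma P_\nu$, for scalars $\beta,\gamma$ and the following partitions.

| partition | $(w_v)$ | $(w_v+17)$ | both products |
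|---|---|---|---|
| $\mu=(4^3,3^3,2^5,1^3,0^3)$ | $(-23,-12,-5,6)$ | $(-6,5,12,23)$ | $-8280$ |
| $\nu=(4^2,3^3,2^6,1^2,0^4)$ | $(-25,-12,-7,4)$ | $(-8,5,10,21)$ | $-8400$ |

Corollary 1 shows that $(y-1)^2$ divides $f(y;x,1^{16})$. The quotient has degree at most $1$ in $y$, so it is determined by the two extreme coefficients:
$$f(y;x,1^{16})=(y-1)^2\big(\beta P_\mu(x,1^{16})+\gamma\,yP_\nu(x,1^{16})\big).$$
By Lemma 5, $(x-1)^4$ divides this. The multiplicity is exactly $4$ provided $\beta\ne0$.

Suppose $\beta=0$, so that $f|_{y=0}=0$. The first block is a singleton, so $f$ is an eigenfunction of $Y_1$. Setting $y=0$ in the eigenvalue equation shows that $\sum_{i>1}s_{1i}f$ vanishes at $y=0$.

Consider the coefficient of $x^{(0,\mu)}$ in this sum. The term $s_{1i}f$ contributes:

- $1$ if the exponent of $x_i$ is $1$, since $f$ is monic;
- $0$ if that exponent is $0$, by our assumption;
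- $0$ if that exponent is at least $2$, by triangularity.

Since $\mu$ has three parts equal to $1$, the coefficient is $3$. This is a contradiction. ∎

### Proof of (c)

Let $(k,r,N)=(6,4,10)$ and $\Lambda=(2,1,0;4^4,0^3)$. Then $\Lambda^*=(4^4,2,1,0^4)$, so $\Lambda$ is admissible, and $\Lambda_1^\circledast=4$. By (U1) and (U2), $P_\Lambda$ has degree at most $3$ in each of $x_1,x_2,x_3$. Hence $P_\Lambda/\Delta$ has degree at most $1$ in each of them.

Set any six variables equal to $z$. If two of them lie in the A-block, then $P_\Lambda$ vanishes by antisymmetry. Otherwise, choose a variable $y$ of the A-block that was not set equal to $z$. Corollary 2 applies with $x'=y$ and $a\le2$, so $(y-z)^2$ divides the specialization of $P_\Lambda/\Delta$. That specialization has degree at most $1$ in $y$, so it is zero.

Thus $P_\Lambda$ vanishes whenever any six variables coincide. The same holds for all its permutations, and hence for the whole superpolynomial. ∎
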